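# Unit-Cost Stochastic Score Classification Is Hard, With and Without Adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stochastic Score Classification (SSC), $n$ independent tests with known costs and success probabilities are conducted until it is certain which of $B$ given intervals contains the number of successes. With unit costs, this amounts to finding a decision tree of minimum expected depth for a symmetric function under a product distribution. It has been open whether this case can be solved in polynomial time, both for adaptive and for non-adaptive strategies.

We show that finding even the first test of an optimal adaptive strategy is #P-hard, and that finding an optimal non-adaptive strategy is NP-hard. Both results hold for $B=3$, already for deciding whether at least $k$ tests succeed and at least $k$ tests fail. For adaptive strategies, this separates three classes from two, where a polynomial-time algorithm is known. Both reductions start from a symmetric instance with many optimal strategies and encode their input in a small perturbation of the probabilities.

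## 1 Introduction

An instance of *Stochastic Score Classification* (SSC), a problem due to Gkenosis et al. [12], consists of tests $1,\dots,n$ and a partition of $\{0,\dots,n\}$ into $B$ intervals, the *classes*. Test $j$ costs $c_j$ and succeeds with probability $p_j\in(0,1)$, independently of the other tests. A strategy conducts tests one at a time, each at most once, until the class containing the total number of successes is certain. Its expected cost is to be minimized. An *adaptive* strategy may base each choice on the earlier outcomes, while a *non-adaptive* one fixes an order in advance.

Ghuge et al. [11] gave a constant-factor approximation algorithm, and Plank and Schewior [20] achieved the ratio $3+2\sqrt2$ (see also Liu [18]). For unit costs, Grammel et al. [13] gave a $2$-approximation, and Nielsen et al. [19] gave a PTAS for the best non-adaptive strategy.

The unit-cost case is a basic question in its own right: in which order should one read independent bits to evaluate a symmetric function? It was studied in this form by Kowshik and Kumar [16], Acharya et al. [1], and Das et al. [6]. Plank and Schewior [20] point out that no polynomial-time algorithm is known for it. Nielsen et al. [19] note that NP-hardness is unknown for non-adaptive strategies. They also observe a lack of techniques for proving hardness that comes from randomness, as opposed to a hard deterministic subproblem.

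In this work, we prove that the unit-cost problem is hard in both settings. It suffices to consider the score function $f_{n,k}$ with the three classes
$$\{0,\dots,k-1\},\qquad\{k,\dots,n-k\},\qquad\{n-k+1,\dots,n\}.$$
For this function, finding an optimal first test of an adaptive strategy is #P-hard (Theorem 1), and optimizing over non-adaptive strategies is NP-hard (Theorem 2). The deterministic problem is trivial here: if the outcomes are known, a shortest certificate is found by counting.

**Our Contribution.** There are good reasons to expect a polynomial-time algorithm. A unit-cost test is described by one number, so the tests are linearly ordered. For $B=2$, there is an optimal strategy whose conducted tests always form an interval in this order. Moreover, for every symmetric function, evaluating the function is no more expensive than verifying a given value [6]. One may therefore hope for a dynamic program over sets of tests that consist of a few intervals.

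Our first reduction shows what goes wrong. Let $a$ and $z$ be the numbers of successes and failures that are still missing for the middle class. We use *high* tests, which almost always succeed, and *low* tests, which almost always fail. If $a>z$, an optimal strategy conducts a high test, and if $a<z$, a low one. If $a=z$, all tests are equally good.

We then perturb the probabilities slightly. The key step is to identify which high test should be conducted when $a>z$. It turns out to be the one of rank $a+z$ in the *original* order. Thus each step has its own high test, and the set of unused tests records at which steps $a>z$ held.

This record matters when $a=z=1$. There, the optimal decision compares a weighted sum over the unused tests with a threshold. We choose the perturbation so that this is a subset sum whose items are selected by the random outcomes. Finally, we make the very first decision nearly tied, so that it reveals the distribution of this sum.

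A non-adaptive strategy keeps no such record, so the second reduction works differently. All probabilities are close to $1/2$. By symmetry, the first-order terms of the expected cost vanish, and a quadratic function of the order remains. We shape it so that an optimal order splits each of several pairs of nearly identical tests between its beginning and its end, and has to balance the two parts.

**Further Previous Work.** For $B=2$, an optimal adaptive strategy can be computed in polynomial time, even for arbitrary costs [3, 21]. Acharya et al. [1] solve the unit-cost problem for threshold and delta functions. They obtain partial results for interval functions, of which $f_{n,k}$ is an example. The case $k=1$ is the unanimous-vote function. It can be solved in polynomial time adaptively [12] and, for unit costs, non-adaptively [8].

Known hardness results for related problems draw on hard deterministic or reliability problems. Examples are vertex cover for monotone DNF formulas [2], knapsack for linear threshold functions with costs [5], network reliability for connectivity testing [9], and exact cover for tests with many outcomes [4].

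We use three ideas from other areas. The choice among the high tests is a sequential stochastic assignment problem in the sense of Derman et al. [7]. As in Kennedy's treatment of dependent values [15], we reduce it to multiple stopping. Counting by differentiating a piecewise linear expectation is familiar from stochastic programming [14]. Finally, encoding a partition problem in a quadratic objective over orders resembles Kubiak's hardness proof for completion time variance [17].

**Overview of the Paper.** Section 2 fixes notation. Section 3 treats adaptive strategies, and Section 4 treats non-adaptive ones. The two can be read independently. Section 5 lists open problems.

## 2 Preliminaries

From now on, all costs are $1$, and probabilities are rationals encoded in binary. We write $x^+=\max\{x,0\}$, and $[\mathcal E]$ for the indicator of a condition $\mathcal E$.

We always have $n\ge 5k$. The value of $f_{n,k}$ is determined exactly when one has seen

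- $k$ successes and $k$ failures, or
- $n-k+1$ equal outcomes.

The symmetric Boolean function $[k\le\lVert x\rVert_1\le n-k]$ has the same stopping condition, so our results apply to it as well.

The *state* $s=(a,z)$ consists of the numbers of successes and failures that are still missing for the first condition. The initial state is $(k,k)$. The *time* of a state is $t=a+z$, so time runs downwards. A state other than $(0,0)$ is *positive* if $a>z$, *negative* if $a<z$, and *diagonal* if $a=z$. It belongs to *phase 1* if $a,z\ge1$, and to *phase 2* otherwise.

The following observation is standard.

**Lemma 1.** *For all $a$ and $i$, the probability of seeing at least $a$ successes in $i$ adaptively chosen tests is maximized by the $i$ tests with the highest success probabilities.*

*Proof.* Use induction on $i$. After the first test, it is optimal to conduct the best $i-1$ other tests, whatever the outcome. So some fixed set of $i$ tests is optimal, and the probability is monotone in each $p_j$. ∎

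We reduce from two problems on positive integers $w_1,\dots,w_m$.

- *Partition* asks for signs with $\sum_i\pm w_i=0$. It is NP-complete [10].
- *#Subset Sum* asks for the number of $x\in\{0,1\}^m$ with $\sum_i w_ix_i=w$, where $0\le w\le\sum_i w_i$. It is #P-hard because counting perfect matchings is [22]. In a graph with $m$ edges, give edge $\{u,v\}$ the weight $(m+1)^u+(m+1)^v$, and let $w=\sum_v(m+1)^v$.

## 3 Hardness for Adaptive Strategies

This section is devoted to the following theorem.

**Theorem 1.** *Given a unit-cost instance with score function $f_{n,k}$, it is #P-hard, under polynomial-time Turing reductions, to find a test with which some optimal adaptive strategy begins.*

An optimal first test can be read off from the optimal costs of the $2n$ instances that may remain after one test. Hence computing the optimal expected cost of a unit-cost instance with three classes is #P-hard as well.

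Throughout the section, let $k\ge4$, $\varepsilon=4^{-k}$, and $\gamma=1/(1-\varepsilon)$. We first replace SSC by a game that captures the first-order effect of a perturbation. We then solve the game off the diagonal and on the diagonal, and finally encode #Subset Sum.

### 3.1 The Bonus Game

Suppose for the moment that there are infinitely many *high* tests, with success probability $1-\varepsilon$, and infinitely many *low* tests, with success probability $\varepsilon$. Define $V(a,0)=\gamma a$, $V(z,a)=V(a,z)$, and
$$V(a,z)=1+(1-\varepsilon)V(a-1,z)+\varepsilon V(a,z-1)\qquad\text{for }a\ge z\ge1 .$$

For $a\ge z$ and $a\ge 1$, let $e(a,z)$ be the probability that conducting high tests from $(a,z)$ leads to phase 2 before it leads to a diagonal state. Put $e(z,a)=e(a,z)$. Thus $e(a,a)=0$, $e(a,0)=1$, and
$$e(a,z)=(1-\varepsilon)\,e(a-1,z)+\varepsilon\, e(a,z-1)\ \ge\ \varepsilon^z\qquad\text{for }a>z\ge1. \tag{1}$$

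The next lemma shows that $e$ measures how much the reliability of the current test matters.

**Lemma 2.** *Let $(a,z)$ be a state of phase 1 and $p\in[0,1]$. Put $q=1-p$ if $a\ge z$, and $q=p$ otherwise. Then*
$$1+pV(a-1,z)+(1-p)V(a,z-1)=V(a,z)+\gamma\, e(a,z)\,(q-\varepsilon).$$

*Proof.* By symmetry, assume $a\ge z$. Put $\Delta(a,z)=V(a,z-1)-V(a-1,z)$. The left-hand side equals $V(a,z)+(q-\varepsilon)\Delta(a,z)$, so we must show $\Delta=\gamma e$.

We have $\Delta(a,a)=0$ by symmetry, and we set $\Delta(a,0)=\gamma$. For $a>z\ge1$, expand both terms of $\Delta(a,z)$ by the recursion for $V$. If $z=1$, use $V(a,0)=1+(1-\varepsilon)V(a-1,0)+\varepsilon V(a,0)$. This gives $\Delta(a,z)=(1-\varepsilon)\Delta(a-1,z)+\varepsilon\Delta(a,z-1)$, which is the recursion in (1). ∎

Now name the high tests $H_1,H_2,\dots$ and the low tests $L_1,L_2,\dots$, and give each test $j$ a rational *bonus* $b(j)\ge0$. We require both bonus sequences to be non-increasing, and constant from index $2k$ on. The *bonus game* starts in $(k,k)$, ends in $(0,0)$, and uses the success probabilities $1-\varepsilon$ and $\varepsilon$. Its rules are as follows.

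- In a positive state, the player conducts an unused high test. In a negative state, the player conducts an unused low test. In a diagonal state, any unused test is allowed.
- In phase 2, the player must take the allowed test of smallest index.
- Conducting test $j$ in state $s$ earns $e(s)\,b(j)$.

A *position* $P$ consists of a state and a set of used tests. Let $G(P)$ be the maximum expected future earnings from $P$. Let $G_j(P)$ be this maximum when the allowed test $j$ is conducted next. The initial position is $P_0$.

The following lemma says that an algorithm for SSC can be used to play this game.

**Lemma 3.** *Given $k$, the bonuses, and a rational $\xi\in(0,1]$, one can compute in time polynomial in $k$ and the encoding lengths a unit-cost instance with score function $f_{n,k}$ and tests $H_1,\dots,H_R,L_1,\dots,L_R$ such that every optimal first test $j$ satisfies $G_j(P_0)\ge G(P_0)-\xi$.*

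*Proof.* Let $M\ge1$ be an integer bounding the bonuses. The game takes at most $4k$ steps in expectation, so $0\le G\le4kM$. Put
$$\delta=\frac{\xi\varepsilon^k}{100k^2M^2}.$$
Let $R$ be minimal such that $r:=R-2k$ satisfies $r\ge2k$ and $2R\cdot2^{-r}\le\delta^2$. Then $R=O(k+\log(1/\delta))$. In the instance, $n=2R$, test $H_i$ succeeds with probability $1-\varepsilon+\delta b(H_i)$, and $L_i$ succeeds with probability $\varepsilon-\delta b(L_i)$.

Consider a position $P$ with state $s$ of time $t\ge1$ in which $2k-t$ tests of the instance have been used. Let $\mathrm{OPT}(P)$ be the optimal expected remaining cost in the instance. We show by induction on $t$ that
$$|\mathrm{OPT}(P)-V(s)+\gamma\delta G(P)|\le5kt\,\delta^2M^2. \tag{2}$$

*Phase 2.* By symmetry, let $s=(a,0)$. Let $b_1\ge b_2\ge\dots$ be the bonuses of the unused high tests of the game. Let $\tau$ be the number of trials up to the $a$-th success when trial $i$ succeeds with probability $1-\varepsilon+\delta b_i$. Let $\tau_0$ be the same quantity for $\delta=0$. Then $G(P)=\sum_ib_i\Pr[\tau_0\ge i]$.

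Put $\widetilde G=\sum_ib_i\Pr[\tau\ge i]$. Counting successes gives $a=\sum_i(1-\varepsilon+\delta b_i)\Pr[\tau\ge i]$, that is,
$$\mathbb E[\tau]=V(s)-\gamma\delta\widetilde G .$$
Since $\Pr[\tau\ge i]\le\Pr[\tau_0\ge i]$ and $\mathbb E[\tau_0]=V(s)\le\gamma k$, we have
$$0\le G(P)-\widetilde G\le M\big(\mathbb E[\tau_0]-\mathbb E[\tau]\big)=M\gamma\delta\widetilde G\le\gamma^2k\delta M^2 .$$
Hence $|\mathbb E[\tau]-V(s)+\gamma\delta G(P)|\le2k\delta^2M^2$.

At least $r$ high tests remain in the instance. During the next $r$ tests, a strategy can only stop by finding $a$ successes. By Lemma 1,
$$\mathbb E[\min\{\tau,r\}]\le\mathrm{OPT}(P)\le\mathbb E[\min\{\tau,r\}]+n\Pr[\tau>r].$$
The same two bounds hold for $\mathbb E[\tau]$. The event $\tau>r$ requires at least $r/2$ failures in $r$ trials, so it has probability at most $2^r\varepsilon^{r/2}\le2^{-r}$. Thus $|\mathrm{OPT}(P)-\mathbb E[\tau]|\le\delta^2$, and (2) follows.

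*Phase 1.* Let $\varphi_j$ be the optimal remaining cost when $j$ is conducted next, and let $P'$ be the resulting random position. Define $q_j$ from $p_j$ as in Lemma 2. That lemma and the induction hypothesis give
$$\big|\varphi_j-V(s)-\gamma e(s)(q_j-\varepsilon)+\gamma\delta\,\mathbb E[G(P')]\big|\le5k(t-1)\delta^2M^2 .$$

If $j$ is allowed in the game, then $e(s)(q_j-\varepsilon)=-\delta e(s)b(j)$. Replacing $p_j$ by the success probability of the game changes $\mathbb E[G(P')]$ by at most $4k\delta M^2$. Therefore
$$|\varphi_j-V(s)+\gamma\delta G_j(P)|\le5kt\,\delta^2M^2. \tag{3}$$

If $j$ is not allowed, then $q_j-\varepsilon\ge1/2$ and $e(s)\ge\varepsilon^k$. By the choice of $\delta$,
$$\varphi_j\ge V(s)+\varepsilon^k/2-5k\delta M-10k^2\delta^2M^2>V(s)+10k^2\delta^2M^2 .$$
By (3), such a test is never optimal.

Tests of the same type with index at least $2k$ are interchangeable, and the instance still has unused ones of both types. So $G(P)$ is attained by a test of the instance. Minimizing over $j$ in (3) proves (2).

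In $P_0$, every test is allowed. By (3), an optimal first test $j$ satisfies $G(P_0)-G_j(P_0)\le20k^2\delta M^2\le\xi$. ∎

### 3.2 Moves off the Diagonal

A *steering rule* prescribes a type, high or low, for every outcome sequence that leads to a diagonal state. Every deterministic strategy for the game follows some steering rule. The *canonical strategy* for a rule plays as follows in phase 1.

- In a diagonal state, it conducts a test of the prescribed type with index at least $2k$.
- In a positive state of time $t$, it conducts $H_t$.
- In a negative state of time $t$, it conducts $L_t$.

Non-diagonal states of phase 1 have $3\le t\le2k-1$. In particular, $H_1$, $H_2$, and $L_1$ are only used in phase 2.

Intuitively, the best $t-1$ high tests can wait, because on average a later step is at least as valuable as the current one. Keeping one more high test pays off only after many failures.

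**Lemma 4.** *Among all strategies that follow a given steering rule, the canonical one has maximum expected earnings.*

*Proof.* The rule fixes the distribution of the outcome sequence. By symmetry, it suffices to show that the canonical strategy maximizes the earnings from high tests.

Their bonus sequence is a constant plus a non-negative combination of the sequences $([i\le\theta])_i$ with $1\le\theta<2k$. The constant contributes the same amount to every strategy that follows the rule. So we may fix $\theta$ and assume that $H_1,\dots,H_\theta$, the *tokens*, have bonus $1$, and that all other high tests have bonus $0$. Then only the number $r$ of remaining tokens matters.

The canonical strategy has not used any of $H_1,\dots,H_t$ before time $t$. It therefore acts according to the following policy: in phase 1, spend a token if and only if the state is positive and $r\ge t$. In phase 2, there is no choice.

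Let $F_r(h)$ be the expected future earnings of this policy with $r$ tokens after the outcome sequence $h$. Put $\mu_r(h)=F_r(h)-F_{r-1}(h)$ for $r\ge1$. Let $s=(a,z)$ and $t$ be the state and time after $h$, and let $h'$ be $h$ extended by the next outcome.

In a positive state of phase 2, $\mu_r(h)$ is the probability that at least $r$ more tests are conducted. In a negative state of phase 2, it is $0$. In phase 1,
$$\mu_r(h)=\begin{cases}e(s)&\text{if $s$ is positive and }r=t,\\ \mathbb E[\mu_{r-1}(h')]&\text{if $s$ is positive and }r>t,\\ \mathbb E[\mu_r(h')]&\text{otherwise.}\end{cases}$$
In particular, $\mu_r\ge0$. We need two further bounds.

(a) *If $s$ is positive and $r\le t$, then $\mu_r(h)\ge e(s)$.* In phase 2, both sides equal $1$. In phase 1, the case $r=t$ is immediate. For $r<t$, the next state is positive or diagonal. So induction on $t$ and (1) give
$$\mu_r(h)=\mathbb E[\mu_r(h')]\ge(1-\varepsilon)e(a-1,z)+\varepsilon e(a,z-1)=e(s).$$

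(b) *If $r>t$, then $\mu_r(h)\le2^t\varepsilon^{z+1}$.* Starting with at least $t$ tokens, the policy spends one in every positive state until none is left. So $\mu_r(h)$ is at most the probability that $r$ more steps are taken from positive states. In that event, the first $t$ of these steps contain fewer than $a$ successes, and hence at least $z+1$ failures. A union bound gives the claim.

Now consider a positive state of phase 1. Spending a token earns $e(s)$ and loses $\mathbb E[\mu_r(h')]$. If $r<t$, keeping the token is optimal by (a). If $r\ge t$, then (b), (1), and $2^t\le1/\varepsilon$ yield
$$\mathbb E[\mu_r(h')]\le(1-\varepsilon)2^{t-1}\varepsilon^{z+1}+\varepsilon\,2^{t-1}\varepsilon^{z}\le\varepsilon^z\le e(s),$$
so spending it is optimal. In a diagonal state, spending a token earns nothing, so keeping it is optimal. By backward induction, the policy is optimal. ∎

It remains to optimize the steering rule. Let $U(h)$ be the maximum expected future earnings of a canonical strategy after the outcome sequence $h$. If $h$ leads to $(a,a)$, write $h+$ and $h-$ for its extensions that lead to $(a,a-1)$ and $(a-1,a)$, respectively. The advantage of a low test over a high test after $h$ is
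$$(1-2\varepsilon)\big(U(h+)-U(h-)\big). \tag{4}$$
For the empty sequence, we write $U(+)$ and $U(-)$.

### 3.3 Moves on the Diagonal

We now choose bonuses for which only two decisions are close: the first one and the one in state $(1,1)$.

Fix rationals $\beta_1\ge\dots\ge\beta_{2k-1}\ge0$. Put $\beta_i=0$ for $i\ge2k$, and let $\Gamma=\sum_i\beta_i$. Consider the canonical strategy that conducts a low test in every diagonal state. If it reaches $(1,1)$, let $i_1<i_2<\dots$ be the indices of the high tests that are unused at that moment, and put
$$X=\sum_{\nu\ge1}\varepsilon^{\nu-1}\beta_{i_\nu}.$$
Otherwise put $X=0$. The subscripts $+$ and $-$ on $\mathbb E$ and $\Pr$ denote conditioning on the first step leading to $(k,k-1)$ and $(k-1,k)$, respectively.

**Lemma 5.** *There is a number $\kappa$, depending only on $k$ and $\beta$, such that the function*
$$\Phi(T)=\kappa+(1-2\varepsilon)\big(\mathbb E_+[(X-T)^+]-\mathbb E_-[(X-T)^+]\big)$$
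*has the following properties for all rational $T\ge0$. First, $|\Phi(T)|\le\Gamma$. Second, for every rational $y\in[-\Gamma,\Gamma]$, one can compute in polynomial time bonuses for which $U(+)-U(-)=\Phi(T)-y$.*

*Proof.* We use bonuses of the form
$$b(H_i)=\beta_i+A\,[i\le2],\qquad b(L_i)=C+D\,[i=1].$$
Call the earnings due to $A$, $C$, and $D$ *coarse*, and those due to $\beta$ *fine*. The fine earnings always lie in $[0,\Gamma]$.

An *excursion* starts in $(a,a-1)$ or $(a-1,a)$ and lasts until the next diagonal state or the end of the game. The two kinds of excursion are mirror images. In particular, they return to each diagonal state with the same probability, and both end the game with probability $e_a:=e(a,a-1)\ge\varepsilon^k$.

Let $\ell_a$ be the expected number of steps of an excursion, conditioned on its ending the game. If it enters phase 2 at time $a'\le a$, its expected length is $2a-1-a'+\gamma a'$. Hence
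$$2a-1\le\ell_a<2a .$$
Both $e_a$ and $\ell_a$ can be computed by dynamic programming.

During an excursion, $e(s)$ is the conditional probability that the excursion ends the game. So the expected sum of $e(s)$ over its steps is $e_a\ell_a$. A negative excursion therefore has expected coarse earnings $e_a(D+C\ell_a)$.

A positive excursion with $a\ge2$ can only enter phase 2 with at least two successes missing, so it earns $2Ae_a$. For $a=1$, it earns $(1+\varepsilon)A$. The differences between the positive and the negative excursion are thus
$$\pi_1=(1+\varepsilon)A-D-C\ell_1,\qquad\pi_a=e_a(2A-D-C\ell_a)\quad(a\ge2).$$

Choose
$$C=\varepsilon^{-k}(2\Gamma+1),\qquad A=\gamma\big(C(\ell_k-\ell_1)+T-y/e_k\big),\qquad D=(1+\varepsilon)A-C\ell_1+T .$$
As $\ell_k-\ell_1\ge5$ and $|y|/e_k\le C$, we have $A\ge4C$ and $D\ge2C$. So the bonuses are valid. Substituting gives $\pi_1=-T$ and $\pi_k=-y$. For $2\le a<k$, we have $\ell_k-\ell_a\ge1$ and hence
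$$\pi_a=e_a\big(C(\ell_k-\ell_a)-y/e_k\big)\ge\Gamma+1 .$$

The maximum expected coarse earnings from a diagonal state depend only on that state. By the mirror symmetry, the maxima from $(a,a-1)$ and $(a-1,a)$ differ by $\pi_a$. Adding the fine earnings gives
$$|U(h+)-U(h-)-\pi_a|\le\Gamma\qquad\text{whenever $h$ leads to }(a,a). \tag{5}$$
By (4), a low test is therefore optimal in every state $(a,a)$ with $2\le a<k$.

In state $(1,1)$, both successors belong to phase 2. From $(1,0)$, the $\nu$-th unused high test is conducted with probability $\varepsilon^{\nu-1}$. So $U(h+)-U(h-)=\pi_1+X=X-T$.

Consider the rule that chooses low for $2\le a<k$ and high for $a=1$. By (4), $U(\pm)$ exceeds the expected earnings of this rule by exactly $(1-2\varepsilon)\,\mathbb E_\pm[(X-T)^+]$. Under this rule, the expected coarse earnings from $(k,k-1)$ and from $(k-1,k)$ differ by $\pi_k=-y$. The expected fine earnings differ by a number $\kappa$ that depends on neither $T$ nor $y$.

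Hence $U(+)-U(-)=\Phi(T)-y$. Applying (5) with $a=k$ gives $|\Phi(T)|\le\Gamma$. ∎

### 3.4 Encoding Subset Sums

The function $\Phi$ has kinks at the possible values of $X$. We now make one of these values correspond to the solutions of a given instance of #Subset Sum.

**Lemma 6.** *Given $w_1,\dots,w_m$ and $w$, let $k=3m+1$. One can compute in polynomial time a sequence $\beta$ and an integer $T^\star\ge1$ such that $X$ is always an integer and*
$$\Pr\nolimits_-[X=T^\star]=0,\qquad\Pr\nolimits_+[X=T^\star]=\varepsilon^m(1-\varepsilon)^{5m-1}\cdot\Big|\Big\{x\in\{0,1\}^m:\sum_iw_ix_i=w\Big\}\Big| .$$

*Proof.* Consider a run that reaches $(1,1)$, and let $d_t$ be the value of $a-z$ at time $t$. For $3\le t\le 6m+1$, test $H_t$ is unused on reaching $(1,1)$ if and only if $d_t\le0$. Let $N_\theta$ be the number of tests among $H_1,\dots,H_\theta$ that are unused at that moment.

For $0\le N\le2k$, put $Z(N)=\varepsilon^{-2k}\sum_{\nu<N}\varepsilon^\nu$. These are distinct non-negative integers below $2\varepsilon^{-2k}$. We set $\beta_i=\varepsilon^{-2k}\sum_{\theta=i}^{2k-1}g_\theta$ for integers $g_\theta\ge0$ to be chosen. Then
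$$X=\sum_\theta g_\theta Z(N_\theta).$$

For $x\in\{0,1\}^m$, let $W_x$ be the run that looks as follows for each $i=1,\dots,m$.

| $t$ | $6i+1$ | $6i$ | $6i-1$ | $6i-2$ | $6i-3$ | $6i-4$ |
|---|---|---|---|---|---|---|
| $d_t$ | $1$ | $0$ | $2x_i-1$ | $0$ | $1-2x_i$ | $0$ |
| $N_t$ | $4i+1$ | $4i+1$ | $4i$ | $4i-1+x_i$ | $4i-2+x_i$ | $4i-2$ |

Let $\Theta$ consist of the indices $6i+1$, $6i$, $6i-1$, and $6i-4$ for all $i$. On $\Theta$, the values $N_\theta$ do not depend on $x$.

Conversely, every run with these values on $\Theta$ is one of the runs $W_x$. Indeed, the differences of consecutive values force $d_{6i+1}>0$, $d_{6i}\le0$, and $d_{6i-4}\le0$. Since $d$ changes by one in each step and $d_2=0$, we get $d_{6i+1}=1$ and $d_{6i}=d_{6i-4}=0$. Further, exactly one of $d_{6i-1},d_{6i-2},d_{6i-3}$ is positive. This forces $d_{6i-2}=0$ and leaves the two possibilities in the table.

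Now put
$$g_{6i-3}=w_i\,\varepsilon^{-(4i-2)},\qquad Q=2\varepsilon^{-2k}\Big(1+\sum_ig_{6i-3}\Big),\qquad g_\theta=Q^\theta\ \text{ for }\theta\in\Theta,$$
and let all other $g_\theta$ be $0$. In base $Q$, digit $\theta\in\Theta$ of $X$ is $Z(N_\theta)$, and the lowest digit is $\sum_ig_{6i-3}Z(N_{6i-3})$. Since $Z(N+1)-Z(N)=\varepsilon^{N-2k}$, we have
$$X(W_x)=X(W_{\mathbf 0})+\varepsilon^{-2k}\sum_iw_ix_i .$$

Let $T^\star=X(W_{\mathbf 0})+\varepsilon^{-2k}w$. As $0\le w\le\sum_iw_i$, the number $T^\star$ agrees with every $X(W_x)$ in all digits but the lowest. So $X=T^\star$ holds exactly for the runs $W_x$ with $\sum_iw_ix_i=w$.

All these runs have $d_{6m+1}=1$, so $\Pr_-[X=T^\star]=0$. From time $6m+1$ to time $2$, each of them takes $6m-1$ steps. The $m$ steps from $d=0$ to $d=-1$ have probability $\varepsilon$, and all others have probability $1-\varepsilon$. ∎

The theorem now follows by binary search.

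*Proof of Theorem 1.* Given an instance of #Subset Sum with $S$ solutions, compute $\beta$ and $T^\star$ by Lemma 6. For integers $X$ and $T$,
$$(X-T-1)^+-2(X-T)^++(X-T+1)^+=[X=T].$$
With $\rho=(1-2\varepsilon)\varepsilon^m(1-\varepsilon)^{5m-1}$, we therefore have
$$\Phi(T^\star+1)-2\Phi(T^\star)+\Phi(T^\star-1)=\rho S. \tag{6}$$

Put $\xi=\rho/25$, and let $T$ be one of the three arguments in (6). For a given $y\in[-\Gamma,\Gamma]$, compute the bonuses of Lemma 5 and then the instance of Lemma 3. Ask the oracle for an optimal first test. By Lemma 3, Lemma 4, and (4):

- if the answer is a low test, then $\Phi(T)\ge y-2\xi$;
- if the answer is a high test, then $\Phi(T)\le y+2\xi$.

Binary search over $y$ thus finds $\Phi(T)$ up to an error of $3\xi$ with $O(\log(\Gamma/\xi))$ queries. All numbers involved have polynomial encoding length. We obtain the left-hand side of (6) up to an error of $12\xi<\rho/2$, which determines $S$. ∎

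## 4 Hardness for Non-Adaptive Strategies

In this section, we prove the following theorem.

**Theorem 2.** *Given a unit-cost instance with score function $f_{n,k}$ and a rational bound, it is NP-complete to decide whether some non-adaptive strategy has expected cost at most this bound.*

We first expand the expected cost around the uniform distribution. For an order of the tests, let $S_t$ be the set of its first $t$ tests. For a vector $u$, write $q(u,S)=\sum u_iu_j$, where the sum is over all two-element subsets $\{i,j\}$ of $S$.

**Lemma 7.** *Let $k\ge2$ and $n\ge5k$. One can compute in polynomial time a number $c_0$ and weights $\omega_{2k},\dots,\omega_{n-1}$ with $8\cdot2^{-t}\le\omega_t\le8n^k\,2^{-t}$ such that the following holds. If $p_j=\frac12+\eta u_j$ with $|u_j|\le n$ and $0<\eta\le1/(4n^2)$, then the expected cost of every order is within $16n^7\eta^3$ of $c_0+\eta^2J$, where*
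$$J=\sum_{t=2k}^{n-1}\omega_t\,q(u,S_t).$$

*Proof.* Let $\phi_t(x)$ indicate that the score is undetermined after $x$ successes in $t$ tests. The expected cost is $\sum_{t<n}\mathbb E[\phi_t(X_t)]$, where $X_t$ counts the successes in $S_t$. For $t<2k$, we have $\phi_t=1$. For $t\ge2k$,
$$\phi_t(x)=\psi_t(x)+\psi_t(t-x),\qquad\text{where }\psi_t(x)=[\,\lambda\le x\le k-1\,]\text{ and }\lambda=t-n+k .$$

The expectation $\mathbb E[\phi_t(X_t)]$ is multilinear in the $p_j$. At $p=(\frac12,\dots,\frac12)$, its derivative with respect to $r$ distinct variables from $S_t$ is $\mathbb E[\nabla^r\phi_t(Y)]$. Here $\nabla$ is the forward difference and $Y\sim\mathrm{Bin}(t-r,\frac12)$.

The terms with $r=0$ sum to a number $c_0$ that does not depend on the order. The terms with $r=1$ vanish because $\phi_t(x)=\phi_t(t-x)$. The terms with $r\ge3$ contribute at most $n\sum_{r\ge3}(2n^2\eta)^r\le16n^7\eta^3$ in absolute value. For $r=2$, telescoping gives the coefficient
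$$\omega_t=2^{3-t}\left(\binom{t-2}{k-1}-\binom{t-2}{k-2}-\binom{t-2}{\lambda-1}+\binom{t-2}{\lambda-2}\right).$$

The bracket is an integer and at most $n^k$, so it remains to show that it is positive. The ratio of its first two binomial coefficients is $(t-k)/(k-1)>1$, which settles the case $\lambda\le0$. If $\lambda\ge1$, then $t>4k$ and this ratio exceeds $3$. Since $\lambda\le k-1$, the third coefficient is at most the second, and the claim follows. ∎

The reduction uses three kinds of tests. *Items* come in pairs and encode the input. *Fillers* occupy the middle of the order. A single *anchor* is tuned so that the beginning and the end of the order are about equally attractive for the items.

*Proof of Theorem 2.* The expected cost of an order can be computed by dynamic programming, so the problem is in NP. For hardness, let $w_1,\dots,w_m$ be an instance of Partition with $m\ge2$ and $W=\sum_rw_r$.

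Put $k=m$ and $n=K\lceil m+\log W\rceil^2$ for a large constant $K$, and let $L=m\log n+\log W$. By the choice of $K$, we may assume that $n$ exceeds any fixed multiple of $L$. We write $x\approx y$ if $x/y$ lies between $2^{-O(L)}$ and $2^{O(L)}$. Then $\omega_t\approx2^{-t}$ and $\Omega:=\sum_t\omega_t\approx1$.

*Parameters.* Define $\mu$ by the linear equation
$$\sum_{t=2k}^{n-1}\omega_t(t-\mu)+\sum_{r=1}^m(r-1)\,\omega_{n-r}\,(n-r-\mu)=0. \tag{7}$$
So $\mu$ is a weighted mean of $2k,\dots,n-1$, with weights $\approx2^{-t}$. This implies $\mu-2k\approx1$ and $\mu\le n/2$.

For a position $i$ in the order, let
$$s_i=\sum_{t=\max\{i,2k\}}^{n-1}\omega_t(t-\mu).$$
For $1\le r\le2m$, let $\sigma_r=s_{n+1-r}$ and $x_r=(\sigma_{m+1}-\sigma_r)/\Omega$. Then $\sigma_1=0$, and for $r<2m$,
$$\Omega(x_r-x_{r+1})=\sigma_{r+1}-\sigma_r=\omega_{n-r}(n-r-\mu)\approx2^{-n}.$$
In particular, $x_1>\dots>x_{m+1}=0\ge x_{2m}$. With $\bar x=\sum_{r\le m}x_r$, equation (7) becomes
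$$s_1=\dots=s_{2k}=-\Omega(\bar x-x_1). \tag{8}$$

We claim that $\sigma_1<\dots<\sigma_{2m}$ are the $2m$ smallest values among $s_{2k+1},\dots,s_n$. Since $s_{i+1}-s_i=\omega_i(\mu-i)$ for $i\ge2k$, this sequence first increases and then decreases. By (8),
$$s_{2k+1}=s_{2k}+\omega_{2k}(\mu-2k)\approx1,$$
which exceeds $\sigma_{2m}\approx2^{-n}$. The claim follows.

*The instance.* Let $\alpha=\min_{r\le m}(x_r-x_{r+1})/(3W)$, so that $\alpha\approx2^{-n}$. The anchor has $u=2-\mu<0$. Every other test $j$ has $u_j=1+v_j$, where:

- for each $r\le m$, the two items of *pair $r$* have $v_j=x_r\pm\alpha w_r\in(0,1)$;
- the remaining $n-2m-1$ tests are fillers with $v_j=0$.

We set $v_j=0$ for the anchor as well.

*A lower bound on $J$.* Suppose that the anchor is not among the first $2k$ tests. Swapping it with the first test replaces a positive $u_j$ by a negative one in some sets $S_t$, all of whose other members have positive $u_j$. This decreases $J$. So we only need to consider orders with the anchor in $S_{2k}$.

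For such an order and $t\ge 2k$, the value $q(u,S_t)$ equals $(t-\mu)\sum_{j\in S_t}v_j+q(v,S_t)$ plus a term that depends only on $t$. Hence, up to a constant independent of the order,
$$J=\sum_jv_j\,s_{\mathrm{pos}(j)}+\sum_t\omega_t\,q(v,S_t),$$
where $\mathrm{pos}(j)$ is the position of $j$.

Let $I$ be the set of items in $S_{2k}$, and let $v(I)=\sum_{j\in I}v_j$. Let $v_{(1)}\ge\dots\ge v_{(2m)}$ be the values of the other items, padded with zeros. We use (8), the claim above, the identity $\sigma_r=\Omega(x_1-x_r)$, and the inequality $q(v,S_t)\ge q(v,I)$. Up to the same constant, they give
$$J\ge-\Omega(\bar x-x_1)\,v(I)+\Omega\sum_r(x_1-x_r)v_{(r)}+\frac\Omega2\Big(v(I)^2-\sum_{j\in I}v_j^2\Big). \tag{9}$$

The sums $v(I)+\sum_rv_{(r)}$ and $\sum_{j\in I}v_j^2+\sum_rv_{(r)}^2$ do not depend on $I$. Completing the squares turns (9) into $J\ge J_0+\frac\Omega2\Psi(I)$, where $J_0$ is an explicitly computable constant and
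$$\Psi(I)=\big(v(I)-\bar x\big)^2+\sum_{r\le m}\big(v_{(r)}-x_r\big)^2+\sum_{r>m}v_{(r)}\big(v_{(r)}-2x_r\big).$$
All terms of $\Psi(I)$ are non-negative.

Put $\Psi_0=\alpha^2\sum_rw_r^2\le\alpha^2W^2$. If $I$ contains exactly one item of each pair, then
$$\Psi(I)=\Psi_0+\alpha^2\Big(\sum_r\pm w_r\Big)^2,$$
with the signs given by $I$.

Otherwise, either $v_{(m+1)}>0$, or some $v_{(r)}$ with $r\le m$ does not come from pair $r$. In the first case, $v_{(m+1)}\ge2\alpha W$. In the second case, $|v_{(r)}-x_r|\ge2\alpha W$. Either way, $\Psi(I)\ge4\alpha^2W^2\ge\Psi_0+\alpha^2$.

Let $J_1=J_0+\frac\Omega2\Psi_0$. We have shown that if the Partition instance has no solution, then every order has $J\ge J_1+\Omega\alpha^2/2$.

*An upper bound on $J$.* Given a solution, choose $I$ according to its signs, so that $\Psi(I)=\Psi_0$. Begin the order with the anchor and $I$, continue with all fillers, and end with the other $m$ items in increasing order of $v_j$. The only slack in (9) then comes from the terms $q(v,S_t)$ with $t>n-m$. It is at most
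$$\sum_{t>n-m}\omega_t\,(2\bar x)^2\approx2^{-3n}.$$
Since $\Omega\alpha^2\approx2^{-2n}$, this order has $J\le J_1+\Omega\alpha^2/8$.

Finally, choose $\eta=\min\{1/(4n^2),\ \Omega\alpha^2/(128n^7)\}$. The error in Lemma 7 is then at most $\eta^2\Omega\alpha^2/8$. So some order has expected cost at most $c_0+\eta^2(J_1+\Omega\alpha^2/4)$ if and only if the Partition instance has a solution. All numbers can be computed in polynomial time. ∎

## 5 Conclusion

Unless P = NP, unit-cost SSC with three classes cannot be solved exactly in polynomial time, with or without adaptivity. In particular, the exact algorithms for the unanimous-vote function $f_{n,1}$ do not extend to $f_{n,k}$ with $k$ part of the input.

Both reductions use probabilities with polynomially many bits, and the resulting cost differences are exponentially small. They therefore do not rule out a fully polynomial-time approximation scheme, and it would be interesting to know whether one exists. The adaptive problem lies in PSPACE by a depth-first evaluation of its recursion. We do not know whether it is PSPACE-complete.

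Two restricted unit-cost cases also remain open: the function $f_{n,k}$ for fixed $k\ge2$, and non-adaptive strategies for two classes.
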